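\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[totalwidth=16cm,totalheight=23.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\GH}{\mathcal{GH}_\Lambda(M)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Rel}{\operatorname{Re}_\ell}
\newcommand{\Iml}{\operatorname{Im}_\ell}

\title{A short derivation of the gravitational symplectic structure\\
in generalised shear coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
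Meusburger and Scarinci showed that the symplectic structure on the moduli spaces of constant curvature 3d spacetimes with cusped Cauchy surface is given, in generalised shear coordinates, by a constant combinatorial bivector. We give a short proof of their theorem. To a covector on the moduli space we attach a Lie algebra-valued step function on the surface. Its jumps along a cycle sum to zero, and this identity is the equality of the two Poisson structures. The formula for its jumps across the edges of the triangulation also yields the Casimir functions and the non-degeneracy. The argument is the same for every curvature and every ideal triangulation.
\end{abstract}

\section{Introduction}

\subsubsection*{The phase space of three-dimensional gravity}

Let $S$ be a punctured surface. The maximal globally hyperbolic metrics of constant curvature $\Lambda$ on $M=\R\times S$, with cusps at the punctures, form a moduli space $\GH$ \cite{Mess,Scannell,BB}. It is locally parametrised by the holonomy representation, and its physical symplectic structure is that of Atiyah, Bott and Goldman \cite{AB,G84,Witten}.

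Meusburger and Scarinci \cite{MS} describe these spacetimes by one shear-bending coordinate for each edge of an ideal triangulation, subject to one linear constraint for each puncture. Their main result \cite[Theorem 4.4]{MS} concerns an explicit constant bivector $\pi_\Lambda$ in these coordinates. It states that the constraints are Casimir, that $\pi_\Lambda$ is symplectic on the constraint surface, and that it agrees there with the gravitational structure. This is the starting point of the quantisation in \cite{KS}.

\subsubsection*{Shear coordinates and Goldman's bracket}

The model for this theorem is Fock's formula for the Weil-Petersson bracket in Thurston's shear coordinates \cite{Fock,Thurston}, which is dual to Penner's formula for the symplectic form \cite{Penner}. Chekhov and Fock \cite{CF} recovered from it Goldman's bracket of trace functions \cite{G86}. There are several other routes to this result and its relatives. S\"ozen and Bonahon \cite{SB} evaluate the cup product on shears along a lamination of a closed surface. Wolpert \cite{Wolpert} doubles the surface and obtains shears as limits of twists. Sun \cite{Sun} passes through the swapping algebra. Bertola and Korotkin \cite{BK} transform the Alekseev-Malkin two-form by a sequence of graph moves.

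The proof in \cite{MS} expands the bracket of two holonomy functions and sorts the terms by the segments that two edge paths have in common. Each segment is simplified by recursion relations in the tensor square of the Lie algebra, and the turns at its two ends are then matched with an intersection number.

\subsubsection*{The bracket from a step function}

The proof below involves only one triangle or one edge at a time. A covector on the moduli space is a cycle $a$ with coefficients in the Lie algebra. On each triangle we take the step function $Y$ with boundary $a$, and we fix its additive constant by requiring that near each corner it preserves the ideal vertex at that corner. The jumps of $Y$ across $a$ produce Goldman's bracket, and its jumps across the edges produce the combinatorial bracket. Along a second cycle all jumps add up to zero, so the two brackets agree. No analysis of common segments, change of graph, limit or genericity assumption is needed.

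Several ingredients are borrowed. The representation of covectors by cycles is Goldman's \cite{G86}. It is used on triangulated surfaces by Mondello \cite{Mondello} and Korinman \cite{Korinman}, and Fillastre and Seppi \cite{FS} compute Goldman's form on weighted graphs with Stokes' theorem. The corner weights of Section \ref{sec:corner} are familiar from normal curves and from Penner's $h$-lengths, and the description of the Casimir functions is known, see \cite[Proposition 2.6]{CP}. The contribution of this article is the normalised step function and the resulting proof of Proposition \ref{prop:main}.

From \cite{MS} we take only the setting of the theorem. In particular, we do not repeat the construction of the coordinates by grafting. They enter solely through the holonomy that they parametrise.

\section{Moduli spaces and shear-bending coordinates}

This section fixes the definitions. Throughout, $S$ is a connected oriented surface of genus $g$ with $s>0$ punctures and $2g-2+s>0$, and $\Lambda\in\{-1,0,1\}$.

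\subsection{The gravitational symplectic structure}

\subsubsection*{The isometry groups}

Let $R_\Lambda=\R[\ell]/(\ell^2+\Lambda)$, and write $\Rel(x+\ell y)=x$ and $\Iml(x+\ell y)=y$. The isometry group $G_\Lambda$ of the model spacetime is $\mathrm{SL}(2,R_\Lambda)$ modulo its centre. On its Lie algebra $\g_\Lambda=\mathfrak{sl}(2,R_\Lambda)$ we use the invariant forms
\[
\kappa(X,X')=\Tr(XX')\in R_\Lambda,\qquad
\langle X,X'\rangle=2\Iml\kappa(X,X')\in\R .
\]
We write $\Rep(S,G_\Lambda)$ for the smooth part of $\Hom(\pi_1(S),G_\Lambda)/G_\Lambda$. The subset $\Rep_\cC(S,G_\Lambda)$ is obtained by fixing the holonomy around each puncture to be conjugate to a given parabolic element of $\mathrm{PSL}(2,\R)$.

\subsubsection*{Cycles and Goldman's bivector}

A representation $\rho$ defines a flat bundle $\g_\rho$ on $S$ with fibre $\g_\Lambda$. The tangent space at $\rho$ is $H^1(S;\g_\rho)$, and $\langle\,,\rangle$ identifies the cotangent space with $H_1(S;\g_\rho)$. Every covector is therefore represented by a \emph{cycle} $(a,F)$. This is a finite oriented graph $a\subset S$ with a parallel section $F$ of $\g_\rho$ along each of its arcs, such that at each vertex the incoming and the outgoing values of $F$ have the same sum.

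The basic example is the differential of $f_a(\rho)=f(\rho(a))$, for a closed curve $a$ and a smooth class function $f$ on $G_\Lambda$. It is represented by $a$ with the section
\begin{equation}\label{eq:F}
\langle F_p,X\rangle=\frac{d}{dt}\Big|_{t=0}f\big(\rho(a_p)e^{tX}\big),
\end{equation}
where $a_p$ is the curve $a$ based at $p$.

For transverse cycles $(a,F)$ and $(b,G)$ and a point $p\in a\cap b$, put $\epsilon_p(a,b)=1$ if $b$ passes from the right of $a$ to its left, and $\epsilon_p(a,b)=-1$ otherwise. Goldman's bivector is the intersection pairing
\begin{equation}\label{eq:goldman}
\pi_G\big((a,F),(b,G)\big)=\sum_{p\in a\cap b}\epsilon_p(a,b)\,\langle F_p,G_p\rangle ,
\end{equation}
which is Poincar\'e dual to the cup product. On the cycles \eqref{eq:F} it is the usual formula for the bracket of two holonomy functions.

\begin{theorem}[Goldman \cite{G84,G86}; for punctures see \cite{GHJW,Lawton}]\label{thm:goldman}
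The bivector $\pi_G$ is tangent to $\Rep_\cC(S,G_\Lambda)$, a manifold of dimension $12g-12+4s$, and defines a symplectic structure on it.
\end{theorem}

The \emph{gravitational symplectic structure} on $\GH$ is the pull-back of this structure by the holonomy map $\GH\to\Rep_\cC(S,G_\Lambda)$, see \cite{Witten} and \cite[Section 3]{MS}.

\subsection{Shear-bending coordinates}

\subsubsection*{The combinatorial bivector and the constraints}

Let $\tau$ be the set of edges of an ideal triangulation of $S$. By a triangle we mean a component of $S$ cut open along $\tau$. It thus has three distinct sides and three distinct corners, even if it is glued to itself in $S$.

When an edge $\alpha$ is crossed from a triangle $T$ to a triangle $T'$, we label the corners as in Figure \ref{fig}. The corners $1,1'$ lie at the left end of $\alpha$, the corners $2,2'$ at its right end, and $3,3'$ opposite to it.

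\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-2.2,0)--(0,1.6)--(2.2,0)--(0,-1.6)--cycle;
\draw[thick] (-2.2,0)--(2.2,0);
\draw[->] (0,-0.6)--(0,0.6);
\node at (-1.45,0.23) {$1'$}; \node at (-1.45,-0.23) {$1$};
\node at (1.45,0.23) {$2'$};  \node at (1.45,-0.23) {$2$};
\node at (0,1.2) {$3'$};      \node at (0,-1.2) {$3$};
\node at (0.6,0.17) {$\alpha$};
\node at (-0.6,0.6) {$T'$};   \node at (-0.6,-0.6) {$T$};
\end{tikzpicture}
\caption{The corners at a crossing of the edge $\alpha$.}\label{fig}
\end{figure}

Let $\pi^{\alpha\beta}$ be the number of left turns minus the number of right turns that lead from $\alpha$ to $\beta$ through a single triangle. This skew-symmetric matrix is denoted $\pi_{WP}^{\alpha\beta}$ in \cite{MS}. If $\phi$ is a function on $\tau$ and $\phi_{jk}$ is its value on the side with corners $j,k$, then
\begin{equation}\label{eq:pi}
(\pi\phi)^\alpha=\sum_{\beta\in\tau}\pi^{\alpha\beta}\phi_\beta
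=\phi_{1'3'}-\phi_{2'3'}+\phi_{23}-\phi_{13}.
\end{equation}
Let $\theta^i_\alpha$ be the number of ends of $\alpha$ at the puncture $i$. On $R_\Lambda^\tau$, with coordinates $z^\alpha=x^\alpha+\ell y^\alpha$, the bivector and the constraint map $c_\Lambda:R_\Lambda^\tau\to R_\Lambda^s$ of \cite{MS} are
\begin{equation}\label{eq:piL}
\pi_\Lambda=\frac12\sum_{\alpha,\beta\in\tau}\pi^{\alpha\beta}
\frac{\partial}{\partial x^\alpha}\wedge\frac{\partial}{\partial y^\beta},
\qquad
c^i_\Lambda(z)=\sum_{\alpha\in\tau}\theta^i_\alpha z^\alpha ,
\end{equation}
where $u\wedge v=u\otimes v-v\otimes u$. We write $c$ for the restriction of $c_\Lambda$ to $\R^\tau$.

\subsubsection*{The holonomy}

Each $z\in R_\Lambda^\tau$ determines a representation $\rho_z$ up to conjugation. For a curve that crosses the edges $\alpha_1,\dots,\alpha_n$ in this order, with a left or right turn after each, it is given by
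\begin{equation}\label{eq:hol}
\rho_z(a)=P_nE(z^{\alpha_n})\cdots P_1E(z^{\alpha_1}),
\end{equation}
where $P_k=L$ for a left turn, $P_k=R$ for a right turn, and
\[
E(w)=\begin{pmatrix}e^{w/2}&0\\0&e^{-w/2}\end{pmatrix},\qquad
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The spacetime with shear-bending coordinates $z\in\Ker c_\Lambda$ has holonomy $\rho_z$.

We use the following description of the flat bundle behind \eqref{eq:hol}. To a triangle $T$ attach the $R_\Lambda$-module $V_T$ with one generator $v_k$ for each corner and the relation $v_1+v_2+v_3=0$. Any two of the generators form a basis. Across $\alpha$, glue $V_T$ to $V_{T'}$ by
\begin{equation}\label{eq:glue}
v_1\mapsto e^{z^\alpha/2}\,v_{1'},\qquad v_2\mapsto -e^{-z^\alpha/2}\,v_{2'} .
\end{equation}
The opposite crossing gives the inverse map up to a sign, which is immaterial in $G_\Lambda$. In the frames $(v_1,v_2)$ before and $(v_{1'},-v_{2'})$ after the crossing, \eqref{eq:glue} has the matrix $E(z^\alpha)$. The latter frame is related to the frames before the two possible next crossings by
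\[
(v_{1'},-v_{2'})=(v_{1'},v_{3'})L=-(v_{3'},v_{2'})R .
\]
So the holonomy is \eqref{eq:hol}, and $\g_{\rho_z}$ is obtained by gluing the trivial bundles $T\times\mathfrak{sl}(V_T)$. The feature that matters is that each corner carries a line $R_\Lambda v_k$, and that the gluing matches these lines at both ends of each edge.

\section{The symplectic structure in shear-bending coordinates}

We first rewrite the matrix $\pi$ in terms of weights on the corners. We then compute the intersection pairing and deduce the theorem.

\subsection{Corner weights and the constraints}\label{sec:corner}

Let $\phi\in R_\Lambda^\tau$. In each triangle the three equations
\begin{equation}\label{eq:corner}
m_j+m_k=\phi_{jk}
\end{equation}
have the unique solution $m_1=\frac12(\phi_{12}+\phi_{13}-\phi_{23})$, and cyclically. We call the $m_k$ the \emph{corner weights} of $\phi$. Inserting \eqref{eq:corner} into \eqref{eq:pi} and using $m_1+m_2=\phi_\alpha=m_{1'}+m_{2'}$ gives
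\begin{equation}\label{eq:jump}
(\pi\phi)^\alpha=(m_{1'}-m_{2'})+(m_2-m_1)=2(m_{1'}-m_1).
\end{equation}
Any two consecutive corners at a puncture are the corners $1,1'$ of some crossing. Hence $\pi\phi=0$ if and only if the corner weights of $\phi$ are constant around each puncture. The corner weights of $\theta^i$ are $1$ at the puncture $i$ and $0$ elsewhere, so $\theta^1,\dots,\theta^s$ is a basis of $\Ker\pi$. As the image of a real skew-symmetric matrix is the annihilator of its kernel, and $\tau$ has $6g-6+3s$ elements, we obtain the following.

\begin{proposition}\label{prop:kernel}
The kernel of $\pi:\R^\tau\to\R^\tau$ has the basis $\theta^1,\dots,\theta^s$. The image of $\pi$ is $\Ker c$ and has dimension $6g-6+2s$.
\end{proposition}

\subsection{The intersection pairing}

Fix any $z\in R_\Lambda^\tau$. To a crossing of an edge we attach the element $H$ of $\g_{\rho_z}$ that acts by $\frac12$ on the line at the left end and by $-\frac12$ on the line at the right end. It changes sign when the crossing is reversed. In the frame $(v_1,v_2)$ we have $H=\mathrm{diag}(\frac12,-\frac12)$, and so for traceless $X$
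\begin{equation}\label{eq:eigen}
Xv_1=mv_1\ \Rightarrow\ \kappa(X,H)=m,\qquad\quad
Xv_2=mv_2\ \Rightarrow\ \kappa(X,H)=-m .
\end{equation}

We take cycles in general position: they meet each other and the edges of $\tau$ transversally and away from their vertices, and they do not meet each other on an edge. The \emph{edge weights} of a cycle $(a,F)$ are
\[
\phi_\alpha=\sum_{p\in a\cap\alpha}\kappa(F_p,H_p)\in R_\Lambda ,
\]
where $H_p$ belongs to the direction in which $a$ crosses $\alpha$ at $p$. They determine the intersection pairing.

\begin{proposition}\label{prop:main}
If the cycles $(a,F)$ and $(b,G)$ have edge weights $\phi$ and $\psi$, then
\[
\sum_{p\in a\cap b}\epsilon_p(a,b)\,\kappa(F_p,G_p)
=\sum_{\alpha,\beta\in\tau}\pi^{\alpha\beta}\phi_\alpha\psi_\beta .
\]
\end{proposition}

\begin{proof}
\emph{The step function.} On each triangle $T$ there is a locally constant function $Y:T\setminus a\to\mathfrak{sl}(V_T)$ that jumps by $F$ when $a$ is crossed from its right to its left. Indeed, these jumps cancel around each vertex of $a$, and $T$ is simply connected. Since $a$ is compact, $Y$ has a constant value $Y_k$ near each corner $k$.

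In the basis $(v_1,v_2)$, a traceless matrix $X$ preserves the line spanned by $v_1$, by $v_2$ or by $v_3=-v_1-v_2$ if and only if, respectively,
\[
X_{21}=0,\qquad X_{12}=0,\qquad 2X_{11}+X_{12}-X_{21}=0 .
\]
The three left-hand sides are linear coordinates on $\mathfrak{sl}(2,R_\Lambda)$. We can therefore add a constant to $Y$ so that
\[
Y_kv_k=m_kv_k\qquad(k=1,2,3)
\]
for some $m_k\in R_\Lambda$. We do this in every triangle.

\emph{Along an edge.} Consider a crossing of $\alpha$ as in Figure \ref{fig}, with its element $H$, and walk along $\alpha$ from corner $2$ to corner $1$. At a point $p$ where $a$ crosses in the chosen direction, $Y$ jumps by $F_p$ and $H_p=H$. At the other points of $a\cap\alpha$ both signs are reversed. With \eqref{eq:eigen} this gives
\[
\phi_\alpha=\kappa(Y_1-Y_2,H)=m_1+m_2 .
\]
This holds for every side of every triangle, so the eigenvalues $m_k$ are the corner weights of $\phi$.

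\emph{Across an edge.} The step functions $Y$ on $T$ and $Y'$ on $T'$ have the same jumps along $\alpha$. Hence their difference $Y'-Y$, formed with the gluing \eqref{eq:glue}, is constant along $\alpha$. Evaluating it near the left end shows that it multiplies $v_1$ by $m_{1'}-m_1$. Evaluating it near the right end shows that it preserves the line of $v_2$. It is thus diagonal and traceless, and by \eqref{eq:jump}
\begin{equation}\label{eq:across}
Y'-Y=2(m_{1'}-m_1)H=(\pi\phi)^\alpha H .
\end{equation}

\emph{Along the second cycle.} On each arc of $b$ the function $\kappa(Y,G)$ is piecewise constant, and its jumps add up to its final value minus its initial value. These values cancel at the vertices of $b$, because $(b,G)$ is a cycle. So the sum of all jumps is zero. The jump at $p\in a\cap b$ is $\epsilon_p(a,b)\kappa(F_p,G_p)$, and by \eqref{eq:across} the jump at $p\in b\cap\beta$ is $(\pi\phi)^\beta\kappa(H_p,G_p)$. Therefore
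\[
\sum_{p\in a\cap b}\epsilon_p(a,b)\,\kappa(F_p,G_p)+\sum_{\beta\in\tau}(\pi\phi)^\beta\psi_\beta=0 ,
\]
which is the claim, since $\pi$ is skew-symmetric.
\end{proof}

\subsection{Comparison of the Poisson structures}

The theorem of Meusburger and Scarinci now follows by taking imaginary parts. It consists of statements 1 and 3 below. Statement 2 compares the two bivectors on all covectors, on and off the constraint surface.

\begin{theorem}[Meusburger-Scarinci \cite{MS}]\label{thm:main}
For every ideal triangulation of $S$ and every $\Lambda\in\{-1,0,1\}$ the following hold.
\begin{enumerate}
\item The constraint $c_\Lambda$ is Casimir for the Poisson bivector $\pi_\Lambda$, and $\pi_\Lambda$ restricts to a symplectic structure on $\Ker c_\Lambda$.
\item At every $z\in R_\Lambda^\tau$, the differential $R_\Lambda^\tau\to H^1(S;\g_{\rho_z})$ of $z\mapsto\rho_z$ sends $\pi_\Lambda$ to $\pi_G$. In particular, for all class functions $f,h$ and all closed curves $a,b$, the $\pi_\Lambda$-bracket of $f_a$ and $h_b$ is their Goldman bracket.
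\item The symplectic structure on $\Ker c_\Lambda$ is the gravitational symplectic structure of $\GH$, written in shear-bending coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The bivector $\pi_\Lambda$ is constant, hence Poisson. Its matrix in the coordinates $(x,y)$ is
\begin{equation}\label{eq:block}
\frac12\begin{pmatrix}0&\pi\\ \pi&0\end{pmatrix}.
\end{equation}
By Proposition \ref{prop:kernel}, its kernel is spanned by the differentials of $\Rel c^i_\Lambda$ and $\Iml c^i_\Lambda$, and its image is $\Ker c\oplus\ell\Ker c=\Ker c_\Lambda$. A constant bivector is symplectic on its image.

2. We have $E(z^\alpha+t\xi^\alpha)=E(z^\alpha)\exp(t\xi^\alpha H)$. By the product rule, the derivative of $\rho_z$ in the direction $\xi\in R_\Lambda^\tau$ is the cocycle that picks up $\xi^\alpha H_p$ at each crossing $p$ with an edge $\alpha$. Its pairing with a cycle $(a,F)$ is
\[
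\sum_{\alpha\in\tau}\sum_{p\in a\cap\alpha}\langle F_p,\xi^\alpha H_p\rangle
=2\Iml\sum_{\alpha\in\tau}\phi_\alpha\xi^\alpha .
\]
So $(a,F)$ pulls back to the covector $\eta_\phi=2\sum_\alpha(\Iml\phi_\alpha\,dx^\alpha+\Rel\phi_\alpha\,dy^\alpha)$. From \eqref{eq:block} we get
\[
\pi_\Lambda(\eta_\phi,\eta_\psi)
=2\sum_{\alpha,\beta}\pi^{\alpha\beta}\big(\Iml\phi_\alpha\Rel\psi_\beta+\Rel\phi_\alpha\Iml\psi_\beta\big)
=2\Iml\sum_{\alpha,\beta}\pi^{\alpha\beta}\phi_\alpha\psi_\beta .
\]
By Proposition \ref{prop:main} and $\langle\,,\rangle=2\Iml\kappa$, this equals \eqref{eq:goldman}.

3. Let $z_0\in\Ker c_\Lambda$ be the coordinates of a spacetime, so that $\rho_{z_0}\in\Rep_\cC(S,G_\Lambda)$. The loop around the puncture $i$ that always turns left has upper triangular holonomy \eqref{eq:hol}, with diagonal entries $e^{\pm c^i_\Lambda(z)/2}$. On $\Ker c_\Lambda$ it is therefore unipotent, with some off-diagonal entry $u(z)$. At $z_0$ it is conjugate to a real parabolic element, so $u(z_0)$ is invertible. For $z$ near $z_0$ the ratio $u(z)/u(z_0)$ is the square of a unit, and the two holonomies are conjugate by a diagonal matrix.

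Hence $z\mapsto\rho_z$ maps a neighbourhood of $z_0$ in $\Ker c_\Lambda$ to $\Rep_\cC(S,G_\Lambda)$. By statement 2 its differential sends $\pi_\Lambda$ to a non-degenerate bivector, and so it is surjective. Both spaces have dimension $12g-12+4s$. The map is thus a local symplectomorphism, and the gravitational structure is by definition the pull-back under this map.
\end{proof}

The proof of Proposition \ref{prop:main} is unchanged if $R_\Lambda$ is replaced by $\R$. It then gives Fock's formula $\{x^\alpha,x^\beta\}=\pi^{\alpha\beta}$ for the Goldman bracket of the form $\kappa$ on Teichm\"uller space. Geometrically, $Y$ is the infinitesimal gauge transformation that turns a twist along $a$ into a shear along the edges. In this sense the argument is a combinatorial form of the duality between twists and lengths in \cite{G86,Wolpert}.

\section{The cotangent bundle and the mapping class group}

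Two further conclusions of \cite{MS} can be read off. Real shear coordinates identify Teichm\"uller space $\cT(S)$ with $\Ker c$ \cite{Thurston,Fock}. Consequently
\[
T^*\cT(S)=\Ker c\times\big(\R^\tau/\mathrm{Span}\{\theta^1,\dots,\theta^s\}\big),
\]
with the bracket induced by $\{x^\alpha,p_\beta\}=\delta^\alpha_\beta$. By Proposition \ref{prop:kernel}, the formula $y=-\frac12\pi p$ defines an isomorphism from the second factor onto $\Ker c$. It gives $\{x^\alpha,y^\beta\}=\frac12\pi^{\alpha\beta}$ and $\{x^\alpha,x^\beta\}=\{y^\alpha,y^\beta\}=0$, which is \eqref{eq:block}.

The pairing \eqref{eq:goldman} does not involve a triangulation, and it is invariant under orientation preserving diffeomorphisms of $S$. Together with Theorem \ref{thm:main}, these observations prove the following.

\begin{corollary}
The map $(x,[p])\mapsto x-\frac{\ell}{2}\pi p$ is a symplectomorphism from $T^*\cT(S)$ to $(\Ker c_\Lambda,\pi_\Lambda)$. The transformations of the shear-bending coordinates on $\GH$ induced by changes of triangulation and by mapping classes are symplectic for the bivectors \eqref{eq:piL}.
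\end{corollary}

\end{document}
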